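\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\bk}{\overline{\mathbf{k}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\sym}{Sym}

\title[Algebraic groups acting on geometrically rational surfaces]{Algebraic groups acting on geometrically rational surfaces over a perfect field}
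\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a surface over a perfect field that is geometrically rational but not rational. We classify the maximal infinite and the maximal connected algebraic subgroups of $\Bir(X)$ up to conjugacy. We show that every algebraic subgroup of $\Bir(X)$, finite or not, lies in a maximal one, unless the characteristic is $2$ and $X$ is birational to a conic fibration, in which case this always fails.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\k$ be a perfect field and let $X$ be a smooth projective surface over $\k$ that becomes rational over an algebraic closure $\bk$. The group $\Bir(X)$ is a twisted form of the plane Cremona group. We are interested in its \emph{algebraic subgroups}, that is, in the algebraic $\k$-groups acting faithfully on $X$ by birational maps. Two questions go back to Enriques \cite{Enr}: is every such group contained in a maximal one, and what are the maximal ones up to conjugacy? For $X=\p^2$ they are answered over $\mathbb C$ in \cite{Bla}, and for infinite groups over $\mathbb R$ in \cite{RZ} and over perfect fields in \cite{SZ}. Ruled surfaces of positive genus over an algebraically closed field are treated in \cite{Fon}. When $X$ is not $\k$-rational, the results known to us concern the abstract group $\Bir(X)$ \cite{BSY,KY} or its finite subgroups of $\k$-points \cite{Shr,STV}. In this article we answer the first question for all these surfaces, and the second one for infinite groups and for connected groups. We do not list the finite maximal subgroups.

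The equivariant Minimal Model Program leads from an infinite group to a twisted form of one of the surfaces in \cite{Bla}. The main work is to decide which of these forms are birational to $X$. For del Pezzo surfaces this is governed by Brauer classes. For conic fibrations the delicate case is that of four singular fibres, where a birational map need not preserve the fibration. Finite groups need a separate argument, because their elements need not be defined over $\k$ and may not respect these Brauer classes.

A \emph{conic} is a smooth projective curve of genus $0$, and $R_{F/\k}$ is the Weil restriction. Let $B$ be a conic, $M$ a quadratic \'etale $\k$-algebra and $\Ll$ a line bundle on $B_M$ of degree $n$ on both geometric components. Let $s$ be a section of its norm $N(\Ll)$ whose zero divisor $\Delta\subset B$ is reduced. Viewing $\Ll$ as a vector bundle of rank $2$ on $B$, we set
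\[
Y(B,M,\Ll,s)=\{[z:w]\in\p(\Ll\oplus\Ol_B)\mid N(z)=sw^2\}.
\]
The \emph{generic pair} of a conic fibration $Y\to B$ is $(B,\alpha)$, where $\alpha\in\Br(\k(B))$ is the class of the generic fibre. We write $r(\alpha)$ for the number of geometric points of $B$ at which $\alpha$ is ramified.

In all statements of this introduction, \emph{$X$ is geometrically rational and not $\k$-rational}.

\begin{thm}\label{thm:list}
Let $G$ be an infinite algebraic subgroup of $\Bir(X)$. Then $G$ is conjugate by a birational map $X\rat Y$ to a subgroup of $\Aut(Y)$, where $Y$ is in one of the following families.
\begin{enumerate}
\item $Y$ is the Severi--Brauer surface of a division algebra $A$ of degree $3$, and $\Aut(Y)=\PGL_1(A)$.
\item $Y=R_{F/\k}C$ for a quadratic \'etale algebra $F$ and a conic $C$ over $F$, and $R_{F/\k}\Aut(C)$ has index $2$ in $\Aut(Y)$.
\item $Y=\p(\Ol_B\oplus\omega_B^{-m})$ for a conic $B$ without rational points and $m\geq1$, and $\Aut(Y)=H^0(B,\omega_B^{-m})\rtimes(\Gm\times\Aut(B))$.
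\item $Y$ is a del Pezzo surface of degree $6$, and $\Aut(Y)$ is a $\k$-form of $\Gm^2\rtimes(\sym_3\times\Z/2)$.
\item $Y=Y(B,M,\Ll,s)$ with $n\geq2$. The neutral component of $\Aut(Y)$ is the norm one torus $T_M$ of $M$, and there is an exact sequence
\[
1\to\bk^*\rtimes\Z/2\to\Aut(Y)(\bk)\to\Aut(B,\Delta)(\bk)\to1.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:max}
The groups $\Aut(Y)$ in Theorem~\ref{thm:list} are maximal, and a birational map conjugating one of them to another is an isomorphism. Hence the conjugacy classes of maximal infinite algebraic subgroups of $\Bir(X)$ correspond bijectively to the isomorphism classes of surfaces in {\rm(1)--(5)} that are birational to $X$.
\end{thm}

Let us describe these isomorphism classes. By \cite{Blu}, a del Pezzo surface of degree $6$ is given by \'etale algebras $K$ and $L$ of degree $2$ and $3$ and by classes $a\in\Br(K)$ and $b\in\Br(L)$ that have trivial corestriction to $\k$ and are split by $K\otimes L$. We denote it by $S(K,a;L,b)$. We attach such data to the families (1)--(3) as well:
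\begin{itemize}
\item in (1), we set $K=\k\times\k$, $a=([A],-[A])$ and $b=0$;
\item in (2), we set $L=\k\times F$, $b=(\cores_{F/\k}[C],[C])$ and $a=0$;
\item in (3), we take the data of $B\times\p^1$.
\end{itemize}
The \emph{invariants} of $Y$ are the isomorphism classes of those pairs among $(K,a)$ and $(L,b)$ whose Brauer class is non-zero.

\begin{thm}\label{thm:param}
Suppose that $\Bir(X)$ has an infinite algebraic subgroup. Then exactly one of the following holds. In each case we list all surfaces in {\rm(1)--(5)} that are birational to $X$.
\begin{enumerate}
\item[(a)] $X$ is birational to $S(K,a;L,b)$ with $a\neq0$ and $b\neq0$. This is the only surface.
\item[(b)] $X$ is birational to a surface in {\rm(1)} or {\rm(4)} with $a\neq0$ and $b=0$. The surfaces are
\begin{itemize}
\item $S(K,a;L',0)$, one for each isomorphism class of cubic fields $L'$ such that $K\otimes L'$ splits $a$;
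\item if $K=\k\times\k$, the two Severi--Brauer surfaces given by the components of $a$.
\end{itemize}
\item[(c)] $X$ is birational to a surface in {\rm(2)--(4)} with $a=0$ and $b\neq0$. The surfaces are
\begin{itemize}
\item $S(K',0;L,b)$, one for each isomorphism class of quadratic fields $K'$ such that $K'\otimes L$ splits $b$;
\item the surfaces in {\rm(2)} with invariant $(L,b)$, of which there are at most three;
\item if $(L,b)\simeq(\k^3,([B],[B],0))$ for a conic $B$, the surfaces $\p(\Ol_B\oplus\omega_B^{-m})$, $m\geq1$;
\item the surfaces in {\rm(5)} whose generic pair is that of a conic fibration on one of the preceding surfaces.
\end{itemize}
\item[(d)] $X$ is birational to a surface in {\rm(5)} whose generic pair $(B,\alpha)$ has $r(\alpha)\geq4$. The surfaces are those in {\rm(5)} whose generic pair is isomorphic to $(B,\alpha)$.
\end{enumerate}
\end{thm}

The surfaces in (5) with a given generic pair are described in Lemmas~\ref{lem:forms} and~\ref{lem:disc}. Over a finite field only case (d) occurs. For connected groups the list is much shorter.

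\begin{cor}\label{cor:conn}
Every connected algebraic subgroup of $\Bir(X)$ lies in a maximal connected one.
\begin{enumerate}
\item[(i)] In cases {\rm(a)--(c)}, the maximal connected subgroups are the groups $\Aut(Y)^\circ$, where $Y$ is birational to $X$ and lies in {\rm(1)--(3)}, or in {\rm(4)} with $K$ and $L$ fields. Two of them are conjugate if and only if the surfaces are isomorphic.
\item[(ii)] In case {\rm(d)}, they are the tori $T_M$. There is one conjugacy class for each of the finitely many quadratic fields $M$ such that $M(B)$ splits $\alpha$.
\end{enumerate}
\end{cor}

Our last result includes the finite groups.

\begin{thm}\label{thm:finite}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every algebraic subgroup of $\Bir(X)$ is contained in a maximal one.
\item[(ii)] $\mathrm{char}(\k)\neq2$, or $X$ is not birational to a conic fibration.
\end{enumerate}
\end{thm}

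\section{Surfaces, group actions and Brauer classes}

\subsection{Algebraic subgroups}
Surfaces are smooth, projective and geometrically rational. Varieties and maps are defined over $\k$ unless we say otherwise. An algebraic group is a smooth $\k$-group scheme of finite type, possibly disconnected, and automorphism group schemes carry their reduced structure. An algebraic subgroup of $\Bir(X)$ is an algebraic group acting birationally on $X$ with trivial schematic kernel, see \cite[\S2.1]{SZ}. In particular, a finite algebraic subgroup is a finite Galois-stable subgroup of $\Bir(X_{\bk})$.

For an algebraic group $G$ we put $\widehat G=G(\bk)\rtimes\Gal(\bk/\k)$. Suppose that $G$ acts regularly on $Y$ and that $\pi\colon Y\to B$ is an equivariant fibration over a point or a curve, with $-K_Y$ ample over $B$. So $Y$ is a del Pezzo surface or a conic fibration over a conic. We call $Y/B$ a \emph{$G$-Mori fibre space} if $\Pic(Y_{\bk})^{\widehat G}$ has rank $1+\dim B$. For a conic fibration this means that the components of each singular geometric fibre are exchanged by some element of $\widehat G$. We omit $G$ when it is trivial. We write $\Aut(Y,\pi)$ for the group of automorphisms preserving $\pi$.

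\begin{prop}[{\cite[Propositions 2.2 and 2.3, Remark 2.12, Lemma 2.14]{SZ}}]\label{prop:mmp}
For any algebraic subgroup $G$ of $\Bir(X)$ there is a $G$-equivariant birational map from $X$ to a $G$-Mori fibre space $\pi\colon Y\to B$. The group $\Aut(Y,\pi)$ is an affine algebraic group.
\end{prop}

If $G$ preserves a conic fibration birationally, we can run the Minimal Model Program over its base, so that $\pi$ is birational to that fibration.

We will use two classical facts. A del Pezzo surface of degree $5$ or $7$, a form of $\F_1$, and a del Pezzo surface of degree at least $5$ with a rational point are all $\k$-rational \cite[\S2]{VA}. The automorphism group of a del Pezzo surface of degree at most $5$ acts faithfully on $\Pic(Y_{\bk})$, so its order is at most the order $N_0$ of the Weyl group of type $E_8$.

\subsection{Brauer classes}
For a finite extension $F/\k$ there is an exact sequence
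\[
\Pic(Y_F)\to\Pic(Y_{\bk})^{\Gal(\bk/F)}\xrightarrow{\ \partial\ }\Br(F)\to\Br(F(Y)).
\]
The image $\Am(Y,F)$ of $\partial$ is therefore a birational invariant of $Y$. The map $\partial$ commutes with restriction and corestriction and kills $K_Y$. We normalise it so that the pull-back of the hyperplane class of a Severi--Brauer variety is sent to the class of that variety.

Two conic fibrations are birational as fibrations if and only if their generic pairs are isomorphic. Every conic fibration dominates a Mori fibre space with the same generic pair $(B,\alpha)$. The singular fibres of the latter lie exactly over the ramification points of $\alpha$, and the residue of $\alpha$ at such a point is the quadratic extension over which the two components are defined.

\section{Del Pezzo surfaces without rational points}

\subsection{Twisted forms}
The forms of $\p^2$ are the Severi--Brauer surfaces. Since $\Aut(\p^1\times\p^1)=\PGL_2^2\rtimes\Z/2$, the forms of $\p^1\times\p^1$ are the surfaces $R_{F/\k}C$, and the surface determines $(F,C)$ up to isomorphism.

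Let $Y$ be a del Pezzo surface of degree $6$. The lattice $\Pic(Y_{\bk})$ contains exactly two classes $h_1,h_2$ of square $1$ and anticanonical degree $3$, and exactly three classes $f_1,f_2,f_3$ of square $0$ and anticanonical degree $2$. They define the contractions to $\p^2_{\bk}$ and the conic fibrations. They generate the lattice, with the single relation $h_1+h_2=f_1+f_2+f_3$, and both sides equal $-K_Y$. Let $K$ and $L$ be the \'etale algebras of the Galois sets $\{h_i\}$ and $\{f_i\}$. Applying $\partial$ to these classes gives $a\in\Br(K)$ and $b\in\Br(L)$, with $3a=0$ and $2b=0$.

\begin{prop}[{\cite{Blu}, see also \cite{AB}}]\label{prop:blunk}
This construction is a bijection from isomorphism classes of del Pezzo surfaces of degree $6$ to isomorphism classes of data $(K,a;L,b)$ such that $a$ and $b$ have trivial corestriction and are split by $K\otimes L$. The surface has a rational point if and only if $a=0$ and $b=0$.
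\end{prop}

If $K=\k\times\k$, then $h_1$ defines a birational morphism onto a Severi--Brauer surface. If $L=\k\times F$, the two classes $f_i$ belonging to $F$ define a birational morphism onto a surface $R_{F/\k}C$. If $K$ and $L$ are fields, then $Y$ has Picard rank $1$.

\subsection{Birational classes}
The main result of this subsection is essentially known, see \cite{Kol,AB,Tre,KY}. We give a direct proof of the uniform statement that we need.

\begin{lem}\label{lem:inv}
Birational surfaces in the families {\rm(1)--(4)} have the same invariants.
\end{lem}

\begin{proof}
We claim that $\Am(Y,F)$ is generated by the images of $a$ and $b$ under the $\k$-algebra homomorphisms $K\to F$ and $L\to F$. This is immediate in (1) and (2), and a surface in (3) is birational to $B\times\p^1$. In (4), the lattice $\Pic(Y_{\bk})$ is the quotient of a permutation lattice by $\Z$, and $H^1(F,\Z)=0$. So its invariants are generated by the orbit sums of the $h_i$ and the $f_i$. The sum over an orbit with more than one element is $-K_Y$, or $-K_Y$ minus a fixed $f_i$. The claim follows.

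Let $(E,\beta)$ be $(K,a)$ or $(L,b)$, and let $\mathcal A(F)$ be the $3$-primary, respectively $2$-primary, part of $\Am(Y,F)$. Then $\beta=0$ if and only if all $\mathcal A(F)$ vanish. Suppose that $\beta\neq0$. We recover $(E,\beta)$ from the restriction maps $\rho_F\colon\mathcal A(\k)\to\mathcal A(F)$ with $[F:\k]\leq3$.

If $E$ is split, every $\rho_F$ is surjective. The components of $\beta$ generate $\mathcal A(\k)$ and add up to zero, which determines them up to order.

Otherwise $E=F_0$ or $E=\k\times F_0$ for a field $F_0\neq\k$. The component $c\in\Br(F_0)$ of $\beta$ determines $\beta$, and so it is non-zero. If $F\not\simeq F_0$, there is no homomorphism $F_0\to F$, and $\rho_F$ is surjective. On the other hand, the elements of $\mathcal A(F_0)$ outside the image of $\rho_{F_0}$ are exactly the conjugates of $c$ under $\Aut(F_0/\k)$. Indeed, if $E=F_0$, then $\mathcal A(\k)=0$ and these conjugates form a group together with $0$, because $\cores(c)=0$. If $E=\k\times F_0$ and $c'$ is the conjugate of $c$, then $\mathcal A(F_0)=\langle c,c'\rangle$ and the image of $\rho_{F_0}$ is $\langle c+c'\rangle$. This determines $(F_0,c)$.
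\end{proof}

\begin{lem}\label{lem:link6}
Let $Y$ be a non-rational del Pezzo surface of degree $6$, and let $F/\k$ be a field extension of degree $d\in\{2,3\}$ with $Y(F)\neq\emptyset$. Then $Y$ is birational to a del Pezzo surface of degree $6$ whose \'etale algebra of degree $d$ is $F$.
\end{lem}

\begin{proof}
The field $\k$ is infinite, since $a$ or $b$ is non-zero. As $Y_F$ is $F$-rational, the $\k$-points of $R_{F/\k}Y_F$ are dense. So $Y$ has a closed point with residue field $F$ whose blow-up $Z$ is a del Pezzo surface. Let $P_1,\dots,P_d$ be the exceptional curves over $\bk$ and $P$ their sum. The classes $h_i-P$ if $d=2$, and $-K_Y-f_i-P$ if $d=3$, are those of $d$ disjoint $(-1)$-curves. Contracting them gives a del Pezzo surface $Y'$ of degree $6$. The $d$ classes $-K_Z-P_j$ are orthogonal to the contracted curves, and they have square $3-d$ and anticanonical degree $5-d$. They are therefore the classes $h_j$ of $Y'$ if $d=2$, and the classes $f_j$ of $Y'$ if $d=3$.
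\end{proof}

\begin{prop}\label{prop:dP}
Two non-rational surfaces in {\rm(1)--(4)} are birational if and only if they have the same invariants.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inv} it remains to consider surfaces $Y,Y'$ with the same invariants. If $a\neq0$ and $b\neq0$, they are isomorphic by Proposition~\ref{prop:blunk}.

Suppose that $b=0$. The blow-up of a Severi--Brauer surface in a general point of degree $3$ lies in (4), so we may assume that $Y$ is in (4) and $Y'=S(K,a;L',0)$. Since $K\otimes L'$ splits the class $a$ of order $3$, the algebra $L'$ is a field, and $Y(L')\neq\emptyset$. By Lemmas~\ref{lem:link6} and~\ref{lem:inv} and Proposition~\ref{prop:blunk}, $Y$ is birational to $Y'$.

Suppose that $a=0$. If both surfaces are in (4), the same argument applies with $d=2$. Otherwise $L$ is not a field, and we may assume that both surfaces are in (2). If $L$ is not split, they are isomorphic. If $L=\k^3$ and they are not isomorphic, then they are $C_1\times C_2$ and $C_1\times C_3$ with $[C_1]+[C_2]+[C_3]=0$. These are birational, because $C_2$ and $C_3$ become isomorphic over $\k(C_1)$.
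\end{proof}

\section{Conic fibrations}

\subsection{Sections}
Let $E,E'$ be sections of a conic fibration over $\bk$, and let $m$ be the number of singular fibres in which they meet different components. Contracting the components that do not meet $E$ shows that
\begin{equation}\label{eq:sections}
(E-E')^2=-m.
\end{equation}
As in \cite{Bla}, we call a conic fibration \emph{exceptional} if over $\bk$ it has $2n$ singular fibres and two disjoint sections of self-intersection $-n$, for some $n\geq1$. The second part of the next lemma adapts \cite[Lemme 4.3.5]{Bla} to the group $\widehat G$.

\begin{lem}\label{lem:sections}
Let $Y/B$ be a $G$-Mori fibre space over a curve, with $r\geq1$ singular geometric fibres.
\begin{enumerate}
\item[(i)] If $r\leq3$, then $Y$ is a del Pezzo surface of degree $5$ or $6$.
\item[(ii)] If a non-trivial automorphism $g$ of $Y_{\bk}$ acts trivially on $B_{\bk}$ and on $\Pic(Y_{\bk})$, then $Y/B$ is exceptional.
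\end{enumerate}
\end{lem}

\begin{proof}
Since $Y_{\bk}$ is a non-trivial blow-up of a Hirzebruch surface, it has a section of negative self-intersection. Let $E$ be any such section and put $n=-E^2$. An element of $\widehat G$ exchanging the components of a singular fibre sends $E$ to another section $E'$. By \eqref{eq:sections},
\begin{equation}\label{eq:bound}
2n+2E\cdot E'=m\leq r.
\end{equation}

(i) We get $r\geq2$, and every negative section is a $(-1)$-curve. Contract the components of singular fibres not meeting $E$, and then $E$. This presents $Y_{\bk}$ as the blow-up of distinct points $p_0,\dots,p_r\in\p^2$, the fibres being the lines through $p_0$. No line through $p_0$ contains two other points $p_i$, and a line through $p_1,p_2,p_3$ would give a section of self-intersection $-2$. So the points are in general position.

(ii) The automorphism $g$ fixes every negative section pointwise, and it has at most two fixed points on the generic fibre. So $E,E'$ are the only negative sections. The pair is therefore $\widehat G$-stable, which forces $m=r$. Moreover $g$ acts on the normal bundle of $E$ by a constant, which is not $1$ because $g$ has two fixed points on the generic fibre. Hence the fixed locus of $g$ is smooth along $E$, and $E\cdot E'=0$. Now \eqref{eq:bound} gives $r=2n$.
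\end{proof}

\subsection{Forms of Hirzebruch surfaces and of exceptional fibrations}

\begin{lem}\label{lem:Fn}
A non-rational form $Y$ of $\F_n$ with $n\geq2$ is as in Theorem~\ref{thm:list}{\rm(3)}.
\end{lem}

\begin{proof}
The ruling $\pi\colon Y\to B$ and the negative section $E$ are defined over $\k$. The bundle $\pi_*\Ol(E)$ is an extension of a line bundle $\mathcal N$ of degree $-n$ by $\Ol_B$, and it splits because $H^1(B,\mathcal N^{-1})=0$. Since $Y$ is not rational, $B$ has no rational point, so $\Pic(B)$ is generated by $\omega_B$. The description of $\Aut(Y)$ follows, as $\omega_B$ is $\Aut(B)$-linearised.
\end{proof}

\begin{lem}\label{lem:forms}
The exceptional conic fibrations with $n\geq2$ are the surfaces in Theorem~\ref{thm:list}{\rm(5)}, and their automorphism groups are as stated there. Two of them are isomorphic if and only if the quadruples $(B,M,\Ll,s)$ are isomorphic.
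\end{lem}

\begin{proof}
We first work over $\bk$. The surface $Y(B,M,\Ll,s)$ has equation $z_1z_2=sw^2$. It is exceptional, with singular fibres over $\Delta$ and sections $E_i=\{z_i=w=0\}$. Conversely, an exceptional fibration is the blow-up of $\F_n$ in $2n$ points of a section disjoint from the negative one. It is thus determined by $(B,\Delta)$, and so it has this form.

If $f$ is the class of a fibre, then $-K_Y=E_1+E_2+2f$. This class is positive on all curves other than $E_1,E_2$, so these are the only curves of self-intersection at most $-2$. Hence isomorphisms between such surfaces preserve $\{E_1,E_2\}$ and the fibration. An automorphism over $B$ that preserves $E_1$ is determined by its action on the normal bundle of $E_1$, so it is $(z_1,z_2)\mapsto(\lambda z_1,\lambda^{-1}z_2)$ with $\lambda\in\bk^*$. The exchange of $z_1$ and $z_2$ comes from an automorphism of the quadruple, and every element of $\Aut(B,\Delta)$ lifts to the quadruple. This gives the exact sequence. It also shows that isomorphisms of quadruples correspond bijectively to isomorphisms of surfaces.

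Descent data on the surface therefore correspond to descent data on the quadruple. The latter are effective, and the statement over $\k$ follows.
\end{proof}

The generic fibre of $Y(B,M,\Ll,s)$ has class $\alpha=(M,\varphi)$, where $\varphi=s/N(\ell)$ for a rational section $\ell$ generating $\Ll$ generically. This class is ramified at a closed point $p$ if and only if $v_p(\varphi)$ is odd and $M\otimes\k(p)$ is a field. If $M$ is split, then $\alpha=0$. If $M$ is a field, the points at which it splits have even degree. In both cases \emph{$r(\alpha)$ is even}.

\begin{lem}\label{lem:disc}
Let $M$ be a quadratic field and let $\alpha\in\Br(\k(B))$ be split by $M(B)$. A reduced divisor $\Delta\neq0$ comes from a surface $Y(B,M,\Ll,s)$ with generic fibre $\alpha$ if and only if it contains the ramification points of $\alpha$ and $M\otimes\k(p)$ is split at its other points $p$.
\end{lem}

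\begin{proof}
We have just seen that the condition is necessary. Assume that it holds and write $\alpha=(M,\varphi)$. Then $\Delta-\mathrm{div}(\varphi)$ has even multiplicity at every point where $M$ does not split, so it is the norm of a divisor $D$ on $B_M$. Take $\Ll=\Ol(D)$ and $s=\varphi$.
\end{proof}

\section{The proof of Theorem~\ref{thm:list}}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $Y/B$ be a $G$-Mori fibre space given by Proposition~\ref{prop:mmp}. We show that $Y$ itself is in the list.

If $B$ is a point, then $K_Y^2\geq6$ because $G$ is infinite. Since $Y$ is not rational, it is in (1), (2) or (4).

Suppose that $B$ is a curve, and let $r$ be the number of singular geometric fibres. If $r=0$, then $Y$ is a form of $\F_n$ with $n\neq1$, so it is in (2), or in (3) by Lemma~\ref{lem:Fn}. If $1\leq r\leq3$, then $Y$ is in (4) by Lemma~\ref{lem:sections}(i), as del Pezzo surfaces of degree $5$ are rational. If $r\geq4$, the non-trivial connected group $G^\circ$ acts trivially on $B$ and on $\Pic(Y_{\bk})$. Then $Y$ is in (5) by Lemmas~\ref{lem:sections}(ii) and~\ref{lem:forms}.
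\end{proof}

\section{The maximal subgroups up to conjugacy}

\subsection{Equivariant links}\label{ss:links}
Every $G$-equivariant birational map between $G$-Mori fibre spaces is a composition of equivariant Sarkisov links and isomorphisms of fibre spaces, see \cite[Theorem 2.5]{Isk} and \cite[Theorem 7.2]{SZ}. A link of type I or II starting from $Y/B$ begins with a non-trivial equivariant blow-up $Z\to Y$ such that $-K_Z$ is ample over $B$. A link of type III or IV can start from $Y/B$ only if $B$ is a curve and $Y$ is a del Pezzo surface.

When $G$ is trivial and $Y/B$ is a conic fibration with $r$ singular geometric fibres, \cite[Theorem 2.6]{Isk} gives more. Links of type II preserve the generic pair. Links of type III occur only for $r\in\{0,2,3,5\}$. Links of type IV, which pass to a second conic fibration on the same surface, occur only for $r\in\{0,4,6,7\}$.

As in \cite{Bla,SZ}, we prove maximality by showing that no orbit can be blown up.

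\begin{lem}\label{lem:rigid}
Let $Y/B$ be a $G$-Mori fibre space. Suppose that every equivariant birational morphism $Z\to Y$ with $-K_Z$ ample over $B$ is an isomorphism, and that $Y$ is not a del Pezzo surface if $B$ is a curve. Let $Y'$ be a del Pezzo surface or a conic fibration on which $G$ acts. Then every equivariant birational map $Y\rat Y'$ is an isomorphism.
\end{lem}

\begin{proof}
No link starts from $Y/B$. Run the equivariant Minimal Model Program on $Y'$, over the base in the case of a conic fibration. The outcome is identified with $Y/B$, so the inverse of our map is a morphism $Y'\to Y$. In both cases $-K_{Y'}$ is ample over $B$, and the hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $G=\Aut(Y)$. Then $Y$ is a $G$-Mori fibre space over a point in (1), (2) and (4). In (3) and (5) it is one over $B$, and it is not a del Pezzo surface. We check the remaining hypothesis of Lemma~\ref{lem:rigid}.

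In (1)--(3) the group $G(\bk)$ has no finite orbit. In (4) the only finite orbit consists of the intersection points of the $(-1)$-curves, and a surface dominating its blow-up is not del Pezzo. In (5), the points blown up would have to lie in distinct smooth geometric fibres. They would then be fixed by $\bk^*\rtimes\Z/2$, which has no fixed point on a smooth fibre.

If $G\subset G'$, we apply Lemma~\ref{lem:rigid} to a $G'$-Mori fibre space $Y'$ and obtain $G'\subset\Aut(Y)$. So $G$ is maximal. The same lemma shows that conjugating maps are isomorphisms, and the last assertion follows from Theorem~\ref{thm:list}.
\end{proof}

\subsection{Conic fibrations with four singular fibres}
In this subsection $Y$ is a del Pezzo surface of degree $4$ with two structures of Mori fibre space $\pi\colon Y\to B$ and $\pi'\colon Y\to B'$.

Over $\bk$ there are five pairs of conic classes $f_i,f_i'$, $0\leq i\leq4$, with $f_i+f_i'=-K_Y$. Classes from different pairs have intersection number $1$. Let $f_0,f_0'$ be the classes of $\pi,\pi'$. The vectors $e_i=(f_i-f_i')/2$ form an orthogonal basis of $K_Y^\perp\otimes\mathbb Q$, with $e_i^2=-1$. The sixteen $(-1)$-curves are the components of the singular fibres of $\pi$ and $\pi'$, and those of one fibration are sections of the other.

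\begin{lem}\label{lem:swap}
Suppose that no automorphism of $Y$ exchanges $\pi$ and $\pi'$.
\begin{enumerate}
\item[(i)] If $\pi$ has a section over a quadratic extension of $\k$, then $\pi'$ has a singular fibre over a rational point.
\item[(ii)] At most one of $\pi,\pi'$ has a singular fibre over a rational point.
\end{enumerate}
\end{lem}

\begin{proof}
The classes $f_i,f_i'$ define a finite double cover $Y_{\bk}\to\p^1\times\p^1$. It is separable, because the Picard numbers differ. Its involution acts by $-1$ on the orthogonal complement of $f_i,f_i'$, so it exchanges $f_0$ and $f_0'$ when $i\neq0$. It is defined over $\k$ if the $i$-th pair is Galois-stable. So the Galois group fixes no index $i\in\{1,\dots,4\}$.

If $l+l'$ is a singular fibre of $\pi$ or $\pi'$, then $l-l'$ is orthogonal to $K_Y$ and $f_0$, and $(l-l')\cdot f_i=\pm1$ for $i\neq0$. Moreover $(l-l')\cdot l=-2$, whereas $l-l'$ has intersection $0$ or $\pm1$ with the $(-1)$-curves other than $l,l'$. So the sixteen differences $l-l'$ are distinct, and they are the sixteen vectors $\pm e_1\pm e_2\pm e_3\pm e_4$.

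(i) Let $E_1,E_2$ be the section and its conjugate. The pair is Galois-stable, so $E_1$ and $E_2$ meet different components of every singular fibre of $\pi$. The class $\delta=E_1-E_2$ is Galois-invariant up to sign and orthogonal to $K_Y$ and $f_0$, and $\delta^2=-4$ by \eqref{eq:sections}. Its coordinates $-\delta\cdot e_i=-\delta\cdot f_i$ are integers. As no index is fixed, $\delta\neq\pm2e_i$. Hence $\delta=l-l'$ for a Galois-stable singular fibre $l+l'$. It is a fibre of $\pi'$, because $\delta$ has intersection $\pm1$ with every component of a singular fibre of $\pi$.

(ii) Let $\delta,\delta'$ be the differences given by Galois-stable singular fibres of $\pi$ and $\pi'$. Each component of one fibre meets exactly one component of the other, so $\delta\cdot\delta'=\pm2$. After a change of sign, $\delta$ and $\delta'$ differ in exactly one coordinate. Its index is fixed by the Galois group, a contradiction.
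\end{proof}

\begin{lem}\label{lem:partner}
Suppose that $\pi$ has a singular fibre over a rational point. Then the generic pair $(B',\alpha')$ of $\pi'$ is determined up to isomorphism by the generic pair $(B,\alpha)$ of $\pi$.
\end{lem}

\begin{proof}
The singular point of that fibre is rational, so $B\simeq B'\simeq\p^1$. Fix a coordinate $x$ on $B$ for which the fibre lies over $\infty$. The other three ramification points of $\alpha$ are the roots of a monic cubic $D\in\k[x]$.

\emph{Suppose that $\mathrm{char}(\k)\neq2$.} Put $R=\k[x]/(D)$. Let $u\in R^*$ and $d\in\k^*$ represent the residues of $\alpha$ at $D=0$ and at $\infty$. Define quadratic forms $q_0,q_1,q_2$ on $R$ by
\[
um^2\equiv q_2(m)x^2+q_1(m)x+q_0(m)\pmod D.
\]
The conic $Q=\{q_2=0\}\subset\p(R)$ is smooth, since $q_2(m)=\mathrm{Tr}_{R/\k}(um^2/D')$. Put $P=q_1^2-4q_0q_2$. Over $\bk$, we have $P(m)=0$ if and only if $um^2\equiv(\lambda_1x+\lambda_0)^2$ for some $\lambda_0,\lambda_1$. According to the choice of signs at the roots of $D$, this locus is a union of four lines. On each of them $q_2=\lambda_1^2$ and $q_1=2\lambda_0\lambda_1$. So they are the tangents to $Q$ at four points where $q_1$ vanishes. All these objects depend only on $(B,\alpha)$ and our choices.

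Now $(\pi,\pi')$ presents $Y$ as a double cover $w^2=\Phi(x,y)$, where $\Phi$ defines a smooth curve of bidegree $(2,2)$. Modulo $D$, the binary form $\Phi(x,\cdot)$ has rank one, so it equals $u\,m(y)^2$ for a linear map $m\colon\k^2\to R$. This map is injective, because the branch curve contains no fibre. It identifies $B'$ with a line $\Pi\subset\p(R)$, and
\[
\Phi=(q_2x^2+q_1x+q_0)|_\Pi.
\]
The fibre over $\infty$ shows that $q_2|_\Pi$ is $d$ times the square of a non-zero linear form. So $\Pi$ is tangent to $Q$ at a rational point $y_0$. We have $c:=q_1(y_0)\neq0$, because the branch curve is smooth at $(\infty,y_0)$. Completing squares gives
\[
\alpha'=(d,P|_\Pi),\qquad\text{and}\qquad\alpha=(d,cx)\ \text{ over }\k((1/x)).
\]
Here a form of even degree is viewed as a function modulo squares. The second equality shows that $(d,c)\in\Br(\k)$ is determined by $\alpha$.

Let $\theta\colon Q\to\Pi$ be the isomorphism sending a point to the intersection of its tangent with $\Pi$. It fixes $y_0$ and sends the four zeros of $q_1|_Q$ to the four zeros of $P|_\Pi$. Hence $\theta^*P$ and $q_1|_Q$ agree up to a square and a constant. As $P(y_0)=c^2$, the constant is $c$. Therefore
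\[
(B',\alpha')\simeq\big(Q,\ (d,q_1|_Q)+(d,c)\big),
\]
and the right-hand side does not depend on $Y$.

\emph{Suppose that $\mathrm{char}(\k)=2$.} Let $\Omega$ be the Galois set of the eight choices of one component in each of the three fibres over $D=0$. It carries three involutions, each changing the choice in one fibre, and we write $-1$ for their product. These data depend only on the residues of $\alpha$.

By \eqref{eq:sections}, two components of singular fibres of $\pi'$ meet different components in two fibres of $\pi$ if they are disjoint, and in all four if they meet. This identifies the eight components with $\Omega$, and the ramification points of $\alpha'$ with $\Omega/{\pm1}$.

Let $E_1+E_2$ be the fibre over $\infty$. Over $\bk$, contract $E_2$ and the four components of fibres of $\pi'$ that meet $E_1$. We obtain $\p^2$, with four points in general position labelled by $\Omega/{\pm1}$, and $\pi$ becomes the pencil of conics through them. The singular member over a root of $D$ divides the four points into the orbits of the corresponding involution. Such a labelled plane is unique up to a unique isomorphism, and the three singular members determine the identification of the pencil with $B$. Hence the member $E_1$ over $\infty$, with its four labelled points, does not depend on $Y$. Finally, $\pi'$ identifies it with $B'_{\bk}$ and its labelled ramification points.

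For two surfaces $Y$ we thus get an isomorphism between the curves $B'_{\bk}$ that respects the labels. It is unique, hence defined over $\k$, and it matches the residues of the two classes $\alpha'$. By Faddeev's exact sequence \cite[\S6.4]{GS}, these differ by an element of $\Br(\k)$ killed by $2$. This element is zero, because $\k$ is perfect of characteristic $2$.
\end{proof}

\begin{prop}\label{prop:chatelet}
Let $Y_0$ be a surface in {\rm(5)} whose generic pair $(B,\alpha)$ has $r(\alpha)\geq4$. Then $Y_0$ is not birational to a surface in {\rm(1)--(4)}, and every surface in {\rm(5)} birational to $Y_0$ has generic pair isomorphic to $(B,\alpha)$.
\end{prop}

\begin{proof}
The number $r=r(\alpha)$ is even. By \S\ref{ss:links}, every Mori fibre space birational to $Y_0$ is a conic fibration with $r$ singular geometric fibres. This proves the first claim, since a surface in (1)--(4) dominates a Mori fibre space of degree at least $6$.

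Only links of type IV can change the generic pair. There are none if $r\geq8$. If $r=6$, the two fibrations are exchanged by the Geiser involution. So let $r=4$. Call two isomorphism classes of generic pairs \emph{adjacent} if they are distinct and are related by a link of type IV. The pairs occurring in the birational class of $Y_0$ form a connected graph.

The class $\alpha$ is split by $M(B)$. By Lemma~\ref{lem:swap}(i), a pair adjacent to $(B,\alpha)$ has a rational ramification point. By Lemma~\ref{lem:partner}, it is then adjacent to no other pair. So all other vertices of the graph are adjacent to $(B,\alpha)$. Suppose that one of them comes from a surface in (5). Then Lemma~\ref{lem:swap}(i) applies to both fibrations of the link, which contradicts Lemma~\ref{lem:swap}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:param} and Corollary~\ref{cor:conn}}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
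Consider a non-rational surface in (5) with $r(\alpha)\leq2$. By Lemmas~\ref{lem:sections}(i) and~\ref{lem:Fn}, a Mori fibre space with the same generic pair lies in (2), (3) or (4). It has $a=0$: in (4) the fibration gives a factor $\k$ of $L$, and $K\otimes L$ splits $a$. Its class $b$ is then non-zero. So these surfaces belong to case (c), and they are the ones in the last item there.

By Theorem~\ref{thm:list}, one of (a)--(d) therefore holds. By Propositions~\ref{prop:dP} and~\ref{prop:chatelet} the cases exclude each other, and the list in (d) is complete. The remaining items enumerate the surfaces in (1)--(4) with given invariants, using Proposition~\ref{prop:blunk}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conn}]
Let $G$ be connected and non-trivial. It acts trivially on Picard groups, so a $G$-Mori fibre space $Y$ is a Mori fibre space. By the proof of Theorem~\ref{thm:list} it is in (1)--(5), and if it is in (5), we are in case (d).

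(i) If $Y$ is in (4) and $K$ or $L$ is not a field, we contract $Y$ equivariantly onto a surface in (1) or (2). So $G$ lies in one of the groups listed. It remains to see that a birational map $Y\rat Y'$ between listed surfaces which conjugates $\Aut(Y)^\circ$ into $\Aut(Y')^\circ$ is an isomorphism. In (1)--(3), the group $\Aut(Y)^\circ$ has no fixed point, so the map is a morphism, and $Y_{\bk}$ has no $(-1)$-curve to contract. In (4) the Picard rank is $1$ and the fixed points lie on $(-1)$-curves, so Lemma~\ref{lem:rigid} applies.

(ii) By Theorem~\ref{thm:param}, $G$ is a torus $T_M$ acting on the generic fibre of $(B,\alpha)$. As all these groups have dimension $1$, they are maximal among connected groups. The subgroup is determined by a subfield $M(B)$ of the quaternion algebra of $\alpha$, which is unique up to conjugacy by the Skolem--Noether theorem. Every $M$ such that $M(B)$ splits $\alpha$ occurs, by Lemma~\ref{lem:disc}, and non-isomorphic fields give non-isomorphic tori. There are finitely many, since $M$ embeds in the extension given by the residue of $\alpha$ at a fixed ramification point.
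\end{proof}

\section{Finite algebraic subgroups}

We keep assuming that $X$ is not rational. We call a finite algebraic subgroup of $\Bir(X)$ \emph{isolated} if it lies in no infinite algebraic subgroup. By Theorems~\ref{thm:list} and~\ref{thm:max}, only isolated groups can fail to lie in a maximal one. An algebraic subgroup containing an isolated one is isolated. If $G$ is isolated and has order greater than $N_0$, then every $G$-Mori fibre space is a conic fibration.

\begin{lem}\label{lem:kernel}
Let $G$ be isolated and let $\pi\colon Y\to B$ be a $G$-Mori fibre space over a curve. Then $\pi$ has $r\geq4$ singular geometric fibres, and the kernel $V$ of the action of $G(\bk)$ on $B_{\bk}$ acts faithfully on the set of their components. In particular, $V$ is an elementary abelian $2$-group, of order at most $4$ if $\mathrm{char}(\k)\neq2$.
\end{lem}

\begin{proof}
The group $\Aut(Y,\pi)$ is finite, so $Y_{\bk}$ is neither a Hirzebruch surface nor a del Pezzo surface of degree $6$. As $Y$ is not rational, Lemma~\ref{lem:sections}(i) gives $r\geq4$. An element of $V$ preserving all components acts trivially on $\Pic(Y_{\bk})$. It is trivial by Lemma~\ref{lem:sections}(ii), because exceptional fibrations have infinitely many automorphisms. Finally, $V$ is a subgroup of $\PGL_2(\bk(B))$.
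\end{proof}

The idea of enlarging $V$ to a group of order $4$ is taken from the complex case \cite{Bla}. Here the enlargement also has to be Galois-stable.

\begin{lem}\label{lem:genus}
In the situation of Lemma~\ref{lem:kernel}, suppose that $\mathrm{char}(\k)\neq2$. Then $G$ lies in a finite algebraic subgroup $G'$ such that some involution in $G'(\bk)$ fixes pointwise a curve of positive genus.
\end{lem}

\begin{proof}
Let $\iota\in V$ be an involution. The horizontal part $\Gamma$ of its fixed locus is a smooth double cover of $B_{\bk}$. If $\iota$ exchanges the components of a fibre, then $\Gamma$ meets this fibre only in its singular point, so $\Gamma$ is ramified there. This happens at least once by Lemma~\ref{lem:kernel}, so $\Gamma$ is irreducible.

\emph{Suppose that $|V|=4$.} At the singular point of a fibre, $V$ acts faithfully on the tangent plane and preserves the Hessian of $\pi$. If it preserved both components, it would be cyclic. So the components of each singular fibre are exchanged by two of the three involutions. Since $2r/3>2$, one of them exchanges the components of at least three fibres. Its curve $\Gamma$ has positive genus, and we take $G'=G$.

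\emph{Suppose that $V=\{1,\iota\}$.} We may assume that $\Gamma\simeq\p^1_{\bk}$. Let $\sigma$ be the involution of $\Gamma$ over $B_{\bk}$ and let $\mathcal N$ be the normal bundle of $\Gamma$ in $Y_{\bk}$. The centraliser of $\iota$ in $\PGL_2(\bk(B))$ acts on the generic fibre $\mathcal N_\eta$ of $\mathcal N$. Its subgroup fixing $\Gamma$ pointwise is identified in this way with $\{v\in\bk(\Gamma)\mid v\sigma(v)=1\}$, and $\iota$ corresponds to $-1$. The other coset consists of involutions inducing $\sigma$ on $\Gamma$. It therefore corresponds bijectively to the $\sigma$-semilinear involutions of $\mathcal N_\eta$.

Since $\Gamma\simeq\p^1_{\bk}$, we have $\sigma^*\mathcal N\simeq\mathcal N$. So exactly two of these semilinear involutions extend to isomorphisms $\sigma^*\mathcal N\to\mathcal N$, and they differ by a sign. They give a pair $\{j,j\iota\}$, which is $\widehat G$-stable by construction. Hence $G(\bk)$ and $j$ generate a finite Galois-stable group, which defines $G'$.

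\emph{Suppose that $V$ is trivial.} Then $G$ acts freely on the generic point of $B$, so the generic fibre of $\pi$ descends to a conic over $\k(B/G)$. The standard generators of its quaternion algebra give a group $(\Z/2)^2$ of birational maps of $Y$ over $B$ that commute with $G$. Put $G'=G\times(\Z/2)^2$.

In the last two cases $G'$ is isolated, preserves the fibration birationally and acts on $B$ with a kernel of order $4$. We conclude by applying the first case to a $G'$-Mori fibre space over $B$.
\end{proof}

\begin{lem}\label{lem:char2}
In the situation of Lemma~\ref{lem:kernel}, suppose that $\mathrm{char}(\k)=2$. Then $G$ is not maximal.
\end{lem}

\begin{proof}
If $V$ is trivial, the generic fibre descends to $\k(B/G)$ as above, and an involution of the descended conic gives a larger group $G\times\Z/2$.

Otherwise, represent a non-trivial element of $V$ by a matrix $m$ over $E=\bk(B)$. As $m^2$ is scalar and the characteristic is $2$, its centraliser in $\PGL_2(E)$ is $U=E[m]^*/E^*$. This is an infinite abelian group of exponent $2$ containing $V$. So $U$ is the centraliser of $V$, and it is $\widehat G$-stable. The orbits of $\widehat G$ on $U$ are finite. Thus $G(\bk)$ and the orbit of an element of $U\setminus V$ generate a larger finite Galois-stable group.
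\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume (ii) and let $G$ be isolated. If all algebraic subgroups containing $G$ have order at most $N_0$, one of them is maximal. Otherwise $X$ is birational to a conic fibration, so $\mathrm{char}(\k)\neq2$. By Lemma~\ref{lem:genus} we may enlarge $G$ so that an involution $\iota\in G(\bk)$ fixes pointwise a curve of genus $g>0$. Such a curve is not contracted by any birational map between smooth surfaces.

Let $G'\supset G$ have order greater than $N_0$, and let $Y/B$ be a $G'$-Mori fibre space. The curve dominates $B$. So $\iota$ lies in the kernel $V$ of Lemma~\ref{lem:kernel}, and the curve is a double cover of $B_{\bk}$ with $2g+2$ branch points. Since $|V|\leq4$, the centraliser of $\iota$ has index at most $3$ in $G'(\bk)$. Its image in $\Aut(B_{\bk})$ permutes the branch points faithfully. Hence $G'$ has order at most $12\,(2g+2)!$. The groups containing $G$ thus have bounded order, and one of them is maximal.

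Now assume that $\mathrm{char}(\k)=2$ and that $X$ is birational to a conic fibration over $B$. The quaternion algebra of the generic fibre contains a non-central element $j$ with $j^2\in\k(B)^*$. So $\Bir(X)$ contains the infinite group $\k(B)[j]^*/\k(B)^*$ of exponent $2$, and hence constant subgroups $G_t\simeq(\Z/2)^t$ for all $t$.

We claim that $G_t$ is isolated for large $t$. Brauer groups of finite extensions of $\k$ have no $2$-torsion. This excludes cases (a) and (c) of Theorem~\ref{thm:param}. It also shows that $B\simeq\p^1$, so $X$ has a point of degree at most $2$, which excludes (b). Suppose then that $G_t\subset\Aut(Y)$ with $Y$ as in case (d). Its elements are defined over $\k$, so they permute the ramification points of $\alpha$, whose number $r(\alpha)\geq4$ depends only on $X$. The $2$-subgroups of $\bk^*\rtimes\Z/2$ have order at most $2$. Hence $2^t\leq2\,r(\alpha)!$, which proves the claim.

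Choose $t$ such that $G_t$ is isolated and $2^t>N_0$. By Lemma~\ref{lem:char2}, no algebraic subgroup containing $G_t$ is maximal.
\end{proof}

\end{document}
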